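\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A short proof of the maximality of $O_n\subset O_n^*$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Banica, Bichon, Collins and Curran showed that no compact quantum group lies strictly between the orthogonal group $O_n$ and its half-liberation $O_n^*$. We give a short proof of this theorem by linear algebra. To each fixed vector of an intermediate quantum group we attach a commutator map, and we check that: (1) this map is an intertwiner, (2) it vanishes unless the quantum group is $O_n$, and (3) when it vanishes, the vector is fixed by $O_n^*$. The argument needs no projective versions, no maximality results for classical groups, and no exact sequences of Hopf algebras.
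\end{abstract}

\maketitle

\section*{Introduction}

In the theory of Woronowicz \cite{wor}, a compact matrix quantum group is described by an algebra of coordinates which need not commute. Imposing on these coordinates only the relations of an orthogonal matrix gives Wang's quantum group $O_n^+$ \cite{wan}. Banica and Speicher \cite{bsp} found that adding the relations $abc=cba$ gives a quantum group $O_n^*$ lying between $O_n$ and $O_n^+$. There is no other intermediate object in the ``easy'' class \cite{bve}. Outside this class such questions are much harder: see \cite{ba1}, and \cite{mcc} for the present state of the parallel problem for $S_n\subset S_n^+$.

Banica, Bichon, Collins and Curran \cite{bbcc} proved that the inclusion $O_n\subset O_n^*$ is maximal among all compact quantum groups. Their proof has three parts. The isomorphism $PO_n^*\simeq PU_n$ leads to a question about classical groups. The inclusion $PO_n\subset PU_n$ is then shown to be maximal, by treating the connected subgroups first and computing a normalizer afterwards. Finally, a five lemma for Hopf algebras lifts the conclusion back to $O_n^*$. The later account in \cite{ba2} follows the same plan.

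Bichon and Dubois-Violette \cite{bdu} went on to describe the non-classical quantum subgroups of $O_n^*$ in terms of subgroups of $U_n$, and it is suggested in \cite{ba1} that this should simplify the proof. Their description itself relies on the five lemma. Lifting steps of this kind can also be handled with strongly graded rings, as in \cite{bny}. Either way, one is left with the classical maximality problem.

In this paper we give a proof which dispenses with all three parts. We consider a single fixed vector $\xi$ of an intermediate quantum group $G$, regard it as an element of $M_n(\mathbb C)^{\otimes k}$, and form the map
$$T_\xi(X)=\big[X\otimes1\otimes\dots\otimes1+\dots+1\otimes\dots\otimes1\otimes X,\ \xi\big].$$
Half-commutation makes $T_\xi$ an intertwiner of $G$. If $G\neq O_n$, then $T_\xi^*T_\xi$ depends on just two scalars, and two evaluations show that both are zero. Thus $T_\xi=0$, and one more use of half-commutation shows that $\xi$ is fixed by $O_n^*$. We quote only two foundational facts, both also used in \cite{bbcc}: commutative quantum groups are groups, and the Haar functional exists and is faithful.

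Several ideas come from earlier work. From \cite{bbcc} we keep the infinitesimal use of the action of $O_n$ on matrices, and the detection of isomorphisms by the Haar functional. The commutativity of the even part of the coordinate algebra was observed in \cite{bve}. The substitution in Proposition \ref{vanishing} is a formal version of the crossed product model of \cite{bdu}. Playing a Lie algebra against a two-dimensional space of intertwiners is the mechanism of Larsen's alternative for classical groups \cite{kat}. What we add is the use of $T_\xi$, which lets this mechanism work directly on the quantum group.

Section 1 fixes the notation. Section 2 computes the intertwiners of the tensor square, and Section 3 establishes the two properties of $T_\xi$. The theorem is deduced in Section 4.

\section{Orthogonal quantum groups}

In this section we set up the Hopf $*$-algebra framework, which is that of \cite{bbcc}. We assume $n\geq2$, since $O_1^*=O_1$.

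\begin{definition}
An orthogonal quantum group $G$ is given by a Hopf $*$-algebra $\mathcal R(G)$, generated by the self-adjoint entries of an $n\times n$ matrix $u=(u_{ij})$ satisfying
$$uu^t=u^tu=1,\qquad\Delta(u_{ij})=\sum_pu_{ip}\otimes u_{pj}.$$
An inclusion $G\subset H$ is a Hopf $*$-algebra surjection $\mathcal R(H)\to\mathcal R(G)$ sending each $u_{ij}$ to $u_{ij}$. We write $G=H$ when this map is bijective.
\end{definition}

A compact group $K\subset O_n$ gives an example, with $\mathcal R(K)$ the algebra generated by the coordinate functions. If $O_n\subset G$, then each $g\in O_n$ defines a character $u_{ij}\mapsto g_{ij}$ of $\mathcal R(G)$. Applying this character to an identity will be called \emph{setting $u=g$}.

\begin{definition}
The quantum group $O_n^*$ is given by the universal $*$-algebra generated by self-adjoint elements $u_{ij}$, subject to $uu^t=u^tu=1$ and to $abc=cba$ for all $a,b,c\in\{u_{ij}\}$.
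\end{definition}

Let $u^{\otimes m}$ be the unitary matrix with entries $u_{i_1j_1}\cdots u_{i_mj_m}$. A vector $\xi\in(\mathbb C^n)^{\otimes m}$ is \emph{fixed} by $G$ if $u^{\otimes m}\xi=\xi$. A linear map $T:(\mathbb C^n)^{\otimes l}\to(\mathbb C^n)^{\otimes m}$ is an \emph{intertwiner} of $G$ if $u^{\otimes m}T=Tu^{\otimes l}$. Linear combinations and composites of intertwiners are intertwiners, and by unitarity so are their adjoints.

The two facts that we quote are as follows; see \cite{wor}, or \cite{dko} for the algebraic setting.
\begin{enumerate}
\item[(A)] If $\mathcal R(G)$ is commutative, then $G$ is a compact subgroup of $O_n$.
\item[(B)] There is a linear form $h_G$ on $\mathcal R(G)$, the Haar functional, such that $h_G(a^*a)>0$ for $a\neq0$, and such that for each $m\geq0$ the matrix $(id\otimes h_G)(u^{\otimes m})$ is the orthogonal projection onto the space of fixed vectors.
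\end{enumerate}
The second one has a well-known consequence.

\begin{proposition}\label{fixed}
If $G\subset H$, and every vector fixed by $G$ is fixed by $H$, then $G=H$.
\end{proposition}

\begin{proof}
Let $f:\mathcal R(H)\to\mathcal R(G)$ be the surjection. Applying $f$ shows that vectors fixed by $H$ are fixed by $G$, so the projections in (B) are the same for $G$ and $H$. Hence $h_Gf=h_H$ on all monomials, and so everywhere. If $f(a)=0$, then $h_H(a^*a)=h_G(f(a)^*f(a))=0$, and so $a=0$.
\end{proof}

We will write tensors of even order as matrices. Put $M=M_n(\mathbb C)$, and identify $e_i\otimes e_j$ with the matrix unit $e_{ij}$. Grouping the factors in consecutive pairs, we get
$$(\mathbb C^n)^{\otimes2k}=M^{\otimes k}=M_{n^k}(\mathbb C).$$
Since $(ue_{pq}u^t)_{ij}=u_{ip}u_{jq}$, the action of $u^{\otimes2k}$ becomes the linear map $\alpha_k:M^{\otimes k}\to M_{n^k}(\mathcal R(G))$ given by
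\begin{equation}\label{alpha}
\alpha_k(X_1\otimes\dots\otimes X_k)=uX_1u^t\otimes\dots\otimes uX_ku^t.
\end{equation}
The right side is a Kronecker product, with entries multiplied from left to right. Note that $\alpha_k(1)=1$.

In this notation, $\xi\in M^{\otimes k}$ is fixed when $\alpha_k(\xi)=\xi$, and $T:M\to M^{\otimes k}$ is an intertwiner when $\alpha_k(T(X))=T(uXu^t)$ for all $X\in M$. Here and below, a linear map $T$ on $M$ is extended to $M\otimes\mathcal R(G)$ as $T\otimes id$.

\section{Intertwiners of the tensor square}

In this section we show that a quantum group strictly containing $O_n$ has only the obvious intertwiners $M\to M$. We begin with the classical description of the isotropic tensors of order four, and include its proof.

\begin{lemma}\label{isotropic}
Let $Q:M\to M$ be linear, with $Q(gXg^t)=gQ(X)g^t$ for all $g\in O_n$ and $X\in M$. Then there are $\lambda,\mu,\nu\in\mathbb C$ such that
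$$Q(X)=\lambda X+\mu\,Tr(X)1+\nu X^t.$$
\end{lemma}

\begin{proof}
Write $Q(e_{pq})=\sum_{ij}Q_{ijpq}e_{ij}$. Taking $g$ diagonal shows that $Q_{ijpq}=0$ unless each value occurs an even number of times among $i,j,p,q$. Taking $g$ to be a permutation matrix shows that the remaining coefficients $Q_{ijij},Q_{iijj},Q_{ijji},Q_{iiii}$, where $i\neq j$, do not depend on $i,j$. Hence
$$Q(X)=\lambda X+\mu\,Tr(X)1+\nu X^t+\rho E(X),$$
where $E(X)$ is the diagonal part of $X$. The first three terms commute with conjugation by $O_n$. The map $E$ does not, since it kills $e_{12}+e_{21}$ but not its conjugate $e_{11}-e_{22}$. Thus $\rho=0$.
\end{proof}

\begin{proposition}\label{square}
If $O_n\subset G$ and $G\neq O_n$, then every intertwiner $Q:M\to M$ of $G$ has the form $Q(X)=\lambda X+\mu\,Tr(X)1$.
\end{proposition}

\begin{proof}
Setting $u=g$, we see that Lemma \ref{isotropic} applies to $Q$. The maps $X\mapsto X$ and $X\mapsto Tr(X)1$ are intertwiners of $G$, the latter because $uu^t=u^tu=1$. So if $\nu\neq0$, the transposition is an intertwiner too, that is, $uX^tu^t=(uXu^t)^t$. At $X=e_{pq}$, the $(j,i)$ entry of this identity reads $u_{jq}u_{ip}=u_{ip}u_{jq}$. Then $G=O_n$ by (A), a contradiction.
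\end{proof}

\section{A commutator map}

We now bring in the half-commutation relations, through the following construction.

\begin{definition}
For $k\geq1$ and $\xi\in M^{\otimes k}$, we define $D,T_\xi:M\to M^{\otimes k}$ by
$$D(X)=\sum_{r=1}^k1^{\otimes(r-1)}\otimes X\otimes1^{\otimes(k-r)},\qquad T_\xi(X)=D(X)\xi-\xi D(X).$$
\end{definition}

The summands of $D(X)$ commute with one another, so $e^{D(X)}=(e^X)^{\otimes k}$.

\begin{proposition}\label{intertwiner}
If $G\subset O_n^*$ and $\xi\in M^{\otimes k}$ is fixed by $G$, then $T_\xi$ is an intertwiner of $G$.
\end{proposition}

\begin{proof}
For $a,b,c,d\in\{u_{ij}\}$ we have $abcd=cbad=cdab$. So the entries of all the matrices $uXu^t$ lie in one commutative algebra, over which Kronecker products can be multiplied factor by factor. Since $(uXu^t)(uYu^t)=uXYu^t$, it follows from \eqref{alpha} that $\alpha_k$ is multiplicative. Also, \eqref{alpha} and $uu^t=1$ give $\alpha_k(D(X))=D(uXu^t)$. Using $\alpha_k(\xi)=\xi$, we obtain
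$$\alpha_k(T_\xi(X))=D(uXu^t)\xi-\xi D(uXu^t)=T_\xi(uXu^t),$$
as required.
\end{proof}

\begin{proposition}\label{vanishing}
If $\xi\in M^{\otimes k}$ satisfies $T_\xi=0$, then $\xi$ is fixed by $O_n^*$.
\end{proposition}

\begin{proof}
Let $x=(x_{ij})$ and $y=(y_{ij})$ be two matrices of commuting indeterminates. By assumption $\xi$ commutes with $e^{D(X)}=(e^X)^{\otimes k}$ for every $X\in M$. The matrices $e^X$ fill a neighborhood of $1$ in $M$, so we have the polynomial identity $x^{\otimes k}\xi=\xi x^{\otimes k}$.

On the polynomials which are homogeneous of degree $k$ in $x$ and of degree $k$ in $y$, define a linear map $\Phi$ with values in $\mathcal R(O_n^*)$ by
$$\Phi(x_{i_1p_1}y_{j_1q_1}\cdots x_{i_kp_k}y_{j_kq_k})=u_{i_1p_1}u_{j_1q_1}\cdots u_{i_kp_k}u_{j_kq_k}.$$
This is well defined: the relations $abc=cba$ exchange letters two places apart, so they allow any permutation of the letters in odd positions, and any permutation of those in even positions.

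Applying $\Phi$ entrywise, we have
$$\alpha_k(\eta)=\Phi\big(x^{\otimes k}\,\eta\,(y^t)^{\otimes k}\big)$$
for every $\eta\in M^{\otimes k}$, because for elementary tensors this is \eqref{alpha}. Taking first $\eta=\xi$ and then $\eta=1$, we get
$$\alpha_k(\xi)=\Phi\big(\xi\,x^{\otimes k}(y^t)^{\otimes k}\big)=\xi\,\Phi\big(x^{\otimes k}(y^t)^{\otimes k}\big)=\xi\,\alpha_k(1)=\xi,$$
and so $\xi$ is fixed by $O_n^*$.
\end{proof}

\section{The main result}

Combining the above propositions, we recover Theorem 4.1 of \cite{bbcc}.

\begin{theorem}
There is no compact quantum group strictly between $O_n$ and $O_n^*$. That is, if the canonical map $\mathcal R(O_n^*)\to\mathcal R(O_n)$ is written as a composite of Hopf $*$-algebra surjections
$$\mathcal R(O_n^*)\to A\to\mathcal R(O_n),$$
then one of the two surjections is an isomorphism.
\end{theorem}

\begin{proof}
Taking the images of the $u_{ij}$ as generators of $A$, we have $A=\mathcal R(G)$ with $O_n\subset G\subset O_n^*$. Assume that $G\neq O_n$. By Proposition \ref{fixed}, it is enough to show that a nonzero vector $\xi\in(\mathbb C^n)^{\otimes m}$ fixed by $G$, with $m\geq1$, is fixed by $O_n^*$.

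Setting $u=-1$ shows that $m$ is even, say $m=2k$, so we can view $\xi$ as an element of $M^{\otimes k}$. Let $J=e_{12}-e_{21}$. For $s\in\mathbb R$ we have $e^{sJ}\in O_n$, and setting $u=e^{sJ}$ in $\alpha_k(\xi)=\xi$ gives $e^{sD(J)}\xi e^{-sD(J)}=\xi$. Differentiating at $s=0$, we get $T_\xi(J)=0$. We also have $T_\xi(1)=0$, because $D(1)$ is a scalar.

By Proposition \ref{intertwiner}, the map $T_\xi^*T_\xi:M\to M$ is an intertwiner of $G$. Proposition \ref{square} therefore gives
$$T_\xi^*T_\xi(X)=\lambda X+\mu\,Tr(X)1.$$
Taking $X=J$ we find $\lambda=0$, and then taking $X=1$ we find $\mu=0$. Hence $T_\xi=0$, and $\xi$ is fixed by $O_n^*$ by Proposition \ref{vanishing}.
\end{proof}

Finally, the argument applies to $G=O_n^*$ itself, which differs from $O_n$. Together with Proposition \ref{vanishing}, it shows that the vectors of $M^{\otimes k}$ fixed by $O_n^*$ are exactly those with $T_\xi=0$, that is, those commuting with $g^{\otimes k}$ for all $g\in U_n$. This is the isomorphism $PO_n^*\simeq PU_n$ of \cite{bve} expressed in terms of fixed vectors, and it appears here as a consequence of the proof.

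\end{document}
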